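# AREA ENTROPY WITHOUT ACHRONONS AND THE DEGENERACY OF BLACK HOLE REMNANTS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Casher and Englert derived the black hole entropy $A/4$, and an infinite additive constant, by assuming that static matter can hide a germ black hole behind a surface arbitrarily close to the horizon. We drop this assumption and determine when each conclusion holds. For matter whose pressures sum to at most $\Omega>1$ times its non-negative energy density, there is a sharp radius $R_\Omega=M(1+2\Omega)^2/[2\Omega(1+\Omega)]$. Within it no configuration, whatever its shape or the signs of its pressures, generates any entropy. Beyond it, regular configurations generate arbitrarily nearly the whole of $A/4$. The assumed "achronon" therefore exists in no classical field theory obeying the dominant energy condition. We then count the soft modes behind the additive constant. For spherical matter obeying that condition with non-negative radial pressure, their number grows at most as $(A/A_0)^{3/4}$, where $A_0$ is the area of the germ, and this exponent is attained. With radial tension their number is unbounded even at fixed $A_0$.

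## 1. Introduction

Two static geometries can share their exterior and their temperature and yet have very different horizons. Casher and Englert$^{[1]}$ based on this fact a derivation of the black hole entropy
$$ {\cal S}=A/4+C. \tag{1}$$
They compared a black hole with a second solution, which we shall call its *partner*. In the partner, matter surrounds a small "germ" horizon of area $A_0$ and redshifts its temperature to that of the black hole. The Euclidean actions differ by $\ln N_0=(A-A_0)/4$.

When the surface of the matter tends to the Schwarzschild radius and the germ shrinks, the partner becomes an "achronon". Then $N_0$ can be read as an inverse transmission coefficient, and all internal frequencies tend to zero. From these soft modes they inferred that $C$ is infinite, and hence that evaporation leaves infinitely degenerate remnants. They made the conclusion conditional on the existence of achronons in field theory, and offered as evidence a shell model meant to obey the dominant energy condition.

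Let $\sigma$ be the energy density and $p$ the sum of the three principal pressures. We consider matter such that
$$\sigma\ge0,\qquad p\le\Omega\,\sigma \tag{2}$$
for a constant $\Omega>0$. The dominant energy condition implies (2) with $\Omega=3$.

Under (2), Andréasson$^{[2]}$ showed that a *spherical* body of mass $M$ with radial pressure $p_1\ge0$ has radius at least
$$R_\Omega=\frac{(1+2\Omega)^2}{2\Omega(1+\Omega)}\,M \tag{3}$$
(see also [3]). The shell of [1] escapes this bound through radial tension, as do frozen stars$^{[4]}$. Lemos and Zaslavskii$^{[5]}$ found that surface stresses diverge when a static body approaches a non-extremal horizon, a statement about the limit which supplies no threshold. Riojas and Strassler$^{[6]}$ recently exhibited a partner of radius $3M$ made of orbiting massless particles. Andréasson and Riojas$^{[7]}$ proved that it is the only one among spherical shells with $p_1\ge0$ and $\Omega=1$. Separately, Euclidean wormholes have been argued to reduce infinite families of interior states to a finite-dimensional space$^{[8]}$. We shall not sum over topologies, and work within the approximation of [1].

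Our results are the following. Units are Planckian and $A=16\pi M^2$.

**(I)** A partner of radius $R<R_\Omega$ obeying (2) has $\ln N_0\le0$. No symmetry of the interior and no sign of the pressures is assumed. The achronon limit is also impossible for distorted black holes and for black holes surrounded by matter.

**(II)** For $\Omega>1$ and every $R>R_\Omega$, there are partners obeying (2), with bounded non-negative pressures, for all sufficiently small $A_0$. The supremum of $\ln N_0$ thus jumps from $0$ to $A/4$ at $R_\Omega$.

**(III)** Let $\Omega>1$. In a spherical partner with $\sigma\ge 0$, $p_1\ge0$ and tangential pressure $p_\theta\le\Omega\sigma/2$, the number of internal scalar modes of frequency at most $\omega$ is bounded by a constant times $(\omega M)^3(A/A_0)^{3(\Omega-1)/2\Omega}$. The exponent is optimal.

**(IV)** If $p_1$ may be negative, no bound in terms of $\omega$, $M$, $R$ and $A_0$ exists, even under the dominant energy condition.

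Section 2 defines partners and recalls their action. We prove (I) in section 3, (II) in section 4, and (III) and (IV) in section 5.

## 2. Action differences between static geometries

For a static metric $ds^2=N^2dt^2-g_{ij}dx^idx^j$, the Einstein equations imply
$$R^{(3)}=16\pi\sigma,\qquad \Delta N=4\pi(\sigma+p)N. \tag{4}$$

By a *static domain* we mean a solution on a compact, connected, oriented 3-manifold whose boundary components are topological spheres of two kinds. On one of them, $\Sigma$, the lapse is a positive constant $N_\Sigma$. The others, $S_i$, if there are any, are horizons: they are totally geodesic, $N$ vanishes on them and nowhere else, and $|\nabla N|=\kappa_i$ is a positive constant on each. Their areas are written $4\pi r_i^2$. The fields $g$ and $N$ are $C^1$ and piecewise smooth, so the density may jump across finitely many interior surfaces, as it does at the surface of a star.

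A *partner* of a static black hole coincides with it, lapse included, outside a level surface $\Sigma$. Inside $\Sigma$ it is a static domain whose horizons all have the surface gravity $\kappa$ of the black hole. For the Schwarzschild black hole, $\kappa=1/4M$ and $\Sigma$ is a sphere $r=R$; we call $R$ the radius of the partner.

The two Euclidean sections have the same period $2\pi/\kappa$. As in [1], we take the matter momenta to vanish, so that the Euclidean matter Lagrangian is $\sigma$. The four-dimensional scalar curvature is $R^{(3)}-2\Delta N/N$. By (4), the action inside a large cutoff surface is
$$\frac{1}{4\kappa}\int\Delta N\,\sqrt g\,d^3x=\frac1{4\kappa}\oint_{\rm cutoff}\partial_nN-\frac{A_0}{4},$$
where $A_0=\sum_i4\pi r_i^2$. All terms at the cutoff are common to the two geometries. The action of the black hole thus exceeds that of the partner by
$$\ln N_0=\frac{A-A_0}{4}. \tag{5}$$
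This is the formula of [1]. At finite $R-2M$ it compares the weights of two saddle points with equal boundary data. Its reading as a transmission coefficient in [1] requires in addition $R\to2M$.

We shall also need the spherical equations. Let $l$ be proper radial distance, let a dot denote $d/d\tau=r\,d/dl$, and put
$$X=\frac{\dot r}{r}=\frac{dr}{dl},\qquad w=\frac{\dot N}{N},\qquad m=\frac r2(1-X^2).$$
Then
$$\begin{aligned}8\pi r^2\sigma&=1-X^2-2\dot X,\\ 8\pi r^2p_1&=2Xw-1+X^2,\\ 8\pi r^2p_\theta&=\dot w+w^2+\dot X.\end{aligned} \tag{6}$$
Any continuous, piecewise smooth curve $(X(\tau),w(\tau))$ defines a metric of the stated regularity, with the conserved stress tensor (6). The first two equations give $\dot m=4\pi r^3\sigma X$ and
$$\frac{d}{d\tau}\frac XN=-\frac{4\pi r^2(\sigma+p_1)}{N}. \tag{7}$$

## 3. The obstruction to achronons

We rescale the spatial metric by a function of the lapse, a method from the uniqueness theory of black holes and fluid stars$^{[9]}$. Horizons are treated by Herzlich's spinorial argument$^{[10]}$, which Raulot$^{[11]}$ combined with such a rescaling to prove the rigidity of the Schwarzschild metric. The new ingredient is a conformal factor adapted to (2) and to the size of the germ.

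Let $\lambda(S)$ be the smallest non-negative eigenvalue of the intrinsic Dirac operator of a 2-sphere $S$. The spectrum is symmetric about zero. We use three published facts.

(a) One has $\lambda(S)^2\ge4\pi/{\rm Area}(S)$, with equality for round spheres$^{[12]}$.

(b) On a compact spin 3-manifold, a solution of the Dirac equation ${\cal D}\psi=0$ satisfies$^{[13]}$
$$\int\Big(|\nabla\psi|^2+\tfrac14R^{(3)}|\psi|^2\Big)=\oint\Big(\langle{\cal D}_\partial\psi,\psi\rangle-\tfrac12H|\psi|^2\Big). \tag{8}$$
Here ${\cal D}_\partial$ is the Dirac operator of the boundary and $H$ is its mean curvature for the outward normal $n$, equal to $2/r$ for a Euclidean ball.

(c) Let $\pi_+$ project on the non-negative spectrum of ${\cal D}_\partial$. If ${\cal D}\psi=0$ and $\pi_+\psi=0$ imply $\psi=0$, then ${\cal D}\psi=0$ can be solved with any prescribed smooth value of $\pi_+\psi$ (see [13]).

Take a static domain obeying (2). It is spin, being an oriented 3-manifold. Define
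$$b=\max_i\,2\kappa_ir_i,\qquad u_0(N)=\max\{N+b,\ 2(1+\Omega)N\}, \tag{9}$$
with $b=0$ if there is no horizon. We claim that
$$\min_\Sigma\left[H+\frac{4\,\partial_nN}{u_0(N_\Sigma)}\right]\le2\lambda(\Sigma). \tag{10}$$

Suppose that (10) fails. The function $u_0$ is convex with slope at least 1. Convolving it with a narrow, even, non-negative kernel of unit integral gives a smooth $u\ge u_0$ with $u'\ge1$, for which (10) still fails. Set
$$f=\exp\int^N\frac{dN}{u},\qquad \tilde g=f^4g.$$
From $f^4\tilde R^{(3)}=R^{(3)}-8\Delta f/f$ and (4) we get
$$f^4\tilde R^{(3)}=16\pi\sigma-32\pi\frac Nu(\sigma+p)+8(u'-1)\frac{|\nabla N|^2}{u^2}. \tag{11}$$
This is non-negative, because $\sigma+p\le(1+\Omega)\sigma$ and $u\ge2(1+\Omega)N$.

On each boundary component $f$ is constant, so that
$$f^2\tilde H=H+4\,\partial_nN/u,\qquad f^2\tilde\lambda=\lambda .$$
On $\Sigma$, our supposition gives $\tilde H\ge2\tilde\lambda+2\epsilon$ for some $\epsilon>0$. On $S_i$ we have $H=0$ and $\partial_nN=-\kappa_i$, so (9) and (a) give
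$$f^2\tilde H\ge-\frac{4\kappa_i}{b}\ge-\frac2{r_i}\ge-2\lambda(S_i).$$

Now work in the metric $\tilde g$. Let $\varphi$ be an eigenspinor on $\Sigma$ with eigenvalue $\tilde\lambda(\Sigma)$, extended by zero to the $S_i$. Suppose ${\cal D}\psi=0$ and $\pi_+\psi=a\varphi$ for a constant $a$. On $S_i$ the spinor $\psi$ contains only eigenvalues $\le-\tilde\lambda(S_i)$, so $S_i$ contributes a non-positive term to (8). On $\Sigma$ it contains only eigenvalues $\le\tilde\lambda(\Sigma)$. Hence
$$\int\Big(|\nabla\psi|^2+\tfrac14\tilde R^{(3)}|\psi|^2\Big)+\epsilon\oint_\Sigma|\psi|^2\le0. \tag{12}$$
Thus $\psi$ is parallel and vanishes on $\Sigma$, so $\psi=0$. The case $a=0$ verifies the hypothesis of (c). A solution with $a=1$ therefore exists, and it cannot vanish. This contradiction proves (10) for smooth metrics.

If second derivatives jump, mollify $\tilde g$ near the jumps. The mollified metrics converge in $C^1$. Their scalar curvatures are $\ge-o(1)$ uniformly, since the curvature is linear in the bounded second derivatives, with continuous coefficients. The Poincaré inequality for $|\psi|$ bounds $\int|\psi|^2$ by a fixed multiple of $\int|\nabla\psi|^2+\epsilon\oint_\Sigma|\psi|^2$. So (12) still forces $\psi=0$, and (10) holds in general.

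Apply (10) to a partner of the Schwarzschild black hole with $R<R_\Omega$, increasing $R$ slightly if necessary so that $\Sigma$ lies in vacuum. With $x=(1-2M/R)^{1/2}$ we have
$$N_\Sigma=x,\qquad H=\frac{2x}R,\qquad \partial_nN=\frac{1-x^2}{2R},\qquad\lambda=\frac1R,$$
and (10) becomes
$$\max\{x+b,\ 2(1+\Omega)x\}\ge1+x. \tag{13}$$
The condition $R<R_\Omega$ is equivalent to $x<1/(1+2\Omega)$, that is, to $2(1+\Omega)x<1+x$. So $b\ge1$. Since $\kappa_i=1/4M$, there is a horizon with $r_i\ge2M$, and (5) gives
$$R<R_\Omega\quad\Longrightarrow\quad \ln N_0\le0. \tag{14}$$

Next take any static black hole whose horizon $S$ is a topological sphere with $\kappa>0$, with arbitrary matter outside. Consider a sequence of partners obeying (2) inside $\Sigma$, with $\Omega$ fixed and $\Sigma$ tending to $S$. Then $H\to0$ and $\partial_nN\to\kappa$ uniformly, $\lambda(\Sigma)\to\lambda(S)$, and $u_0(N_\Sigma)-b\to0$. From (10), $\liminf b\ge2\kappa/\lambda(S)$, and so
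$$\liminf A_0\ge\frac{4\pi}{\lambda(S)^2}. \tag{15}$$
The germ cannot shrink. If $S$ is round, the right side is $A$ and $\limsup\ln N_0\le0$.

This proves (I). *No matter obeying the dominant energy condition can form the achronon required for tunneling.* This includes all minimally coupled Yang–Mills–Higgs theories with non-negative potential.

One can see where the shell model of [1] fails. Its radial pressure is chosen so that $dN/dl=0$ in the shell, whereas just outside one needs $dN/dl\simeq\kappa$ at vanishing lapse. The transition was left to an unspecified background, and (15) shows that no background can complete the model while preserving (2).

The rescaling also gives a redshift bound when no exterior symmetry is available. Take a complete, horizonless, asymptotically flat static solution with compactly supported matter obeying (2). Suppose the support lies in $N<1/(1+2\Omega)$. Choose $u=1+N$ and $f=(1+N)/2$, for which $\tilde g$ has zero mass$^{[9]}$. The right side of (11) equals
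$$\frac{16\pi}{1+N}\Big[\big(1-(1+2\Omega)N\big)\sigma+2N(\Omega\sigma-p)\Big]\ge0.$$
By the positive mass theorem$^{[14]}$, $\tilde g$ is flat. Then $\sigma=p=0$, so $N=1$ and spacetime is flat. Hence every such body, whatever its shape, has matter at redshift at most $2\Omega$. For $\Omega=1$ this is Buchdahl's value 2.

## 4. The area entropy from regular partners

We now show that the radius in (14) cannot be increased. Fix $\Omega>1$ and $R>R_\Omega$, and put $\nu=\Omega/(1+2\Omega)$. We use two kinds of layer.

The first has $p_1=0$, as in Einstein's clusters$^{[15],[6]}$. It lies on the curve $\Gamma$ given by $w=(1-X^2)/2X$. Any continuous, piecewise smooth, non-decreasing $m(r)$ with $0<m<r/2$ is allowed, and (6) and (7) give
$$2p_\theta=\frac{m}{r-2m}\,\sigma,\qquad d\ln\frac NX=\frac{dm}{r-2m}. \tag{16}$$
Condition (2) holds wherever $m\le\nu r$.

The second kind, a *wall*, is a finite-thickness version of the thin shells of [2], [3] and [7]. It follows a straight segment $dw/dX=-k$ at the constant rate $\dot X=-K$. For a fixed segment and large $K$, (6) gives
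$$8\pi r^2\sigma=2K+O(1),\qquad 8\pi r^2p_\theta=(k-1)K+O(1),\qquad 8\pi r^2p_1=O(1). \tag{17}$$
If $1<k<1+\Omega$, a sufficiently large finite $K$ ensures (2), together with $|p_1|\le\sigma$ and $0\le2p_\theta\le\Omega\sigma$. On the chord of $\Gamma$ between $X=x$ and $X=y>x$,
$$k=\frac12\Big(1+\frac1{xy}\Big),\qquad 8\pi r^2p_1=\frac{(y-X)(X-x)}{xy}\ge0. \tag{18}$$

We build the partner from the outside inwards.

1. At $r=R$ we have $X=x>1/(1+2\Omega)$. Choose $y\in(x,1)$ with $xy>1/(1+2\Omega)$. Then $1<k<1+\Omega$ in (18), and a wall leads inwards to $X=y$.
2. Since $y^2>1/(1+2\Omega)=1-2\nu$, we have $m<\nu r$ at that point. Continue through vacuum until $m=\nu r$.
3. Continue with $p_1=0$ and $m=\nu r$ down to a radius $r_*$. By (16), $N/X$ is proportional to $r^\Omega$ in this layer.
4. Between $r_*$ and $r_*/2$, keep $p_1=0$ and let $m$ fall linearly to a value $m'=tr_*$, with $0<t\le\nu/2$. Then $m\le\nu r$ throughout.
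5. Inside $r_*/2$, leave a vacuum cavity of mass parameter $m'$.

In the cavity $N=BX$, and (16) gives
$$B=(r_*/M)^\Omega\,G(t), \tag{19}$$
where $G$ is continuous and positive on $[0,\nu/2]$ and does not depend on $r_*$.

At the centre we place a *core*. This is a black hole solution which is Schwarzschild of mass $m'$ for $r\ge3m'$. Write its surface gravity as $\theta/4m'$ when its own lapse is normalized to 1 at infinity. For the present we use a bare germ, with $m'=m_0$ and $\theta=1$. Another core will appear in section 5.

The temperatures match when $B\theta/4m'=1/4M$, that is, when
$$r_*=M\left[\frac{t}{\theta\,G(t)}\right]^{1/(\Omega-1)}. \tag{20}$$
Because $\Omega>1$, both $r_*$ and $m'=tr_*$ tend continuously to zero with $t$. For small $t$, the radius $r_*$ lies below the start of layer 3 and the core fits in the cavity. Every sufficiently small $m'$ is therefore obtained, uniformly for $\theta$ in a compact subset of $(0,\infty)$. Moreover
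$$\frac{r_*}{m'}\asymp\Big(\frac M{m'}\Big)^{1-1/\Omega}, \tag{21}$$
where $\asymp$ denotes equality up to factors bounded above and below.

For every small $m_0$ we have thus obtained a partner of radius $R$, with bounded non-negative pressures obeying (2), and with
$$\ln N_0=\frac A4-4\pi m_0^2. \tag{22}$$
The black hole is its own partner, with $\ln N_0=0$. Combining (14) and (22) gives (II):
$$\sup\ln N_0=\begin{cases}0,&R<R_\Omega,\\ A/4,&R>R_\Omega.\end{cases} \tag{23}$$

For $\Omega\le2$ these partners obey the dominant energy condition. Under that condition alone, the full area entropy is therefore available for $R>25M/12$, and none is available for $R<49M/24$. We do not locate the threshold within this interval.

## 5. From soft modes to remnants

The argument of [1] for an infinite $C$ counts the states of a field on the partner geometry. Take a massless minimally coupled scalar on a spherical partner, with Dirichlet conditions at $r=3m_0$ and $r=R$. The inner boundary removes the divergent mode density$^{[16]}$ found next to any horizon, which is unrelated to the surrounding matter.

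Let $n(\omega)$ be the number of modes of Killing frequency at most $\omega$. The squared frequencies are the min-max values of
$$\frac{Q}{P}=\frac{\int N|\nabla\phi|^2\sqrt g\,d^3x}{\int N^{-1}\phi^2\sqrt g\,d^3x}. \tag{24}$$
Let $C(E)$ be the logarithm of the number of Fock states of energy at most $E$. The mechanism of [1] is that $n(\omega)$, and with it $C(E)$, becomes infinite for every positive argument.

Assume first that
$$\sigma\ge0,\qquad p_1\ge0,\qquad 2p_\theta\le\Omega\sigma,\qquad\Omega>1. \tag{25}$$
Given $p_1\ge0$, this follows from (2). It also follows, with $\Omega=2$, from the dominant energy condition. Below, $c$ and $c'$ are positive constants depending only on $\Omega$ and $R/M$, and may change from line to line.

We need two lower bounds on the lapse. By (7), $X/N$ does not increase outwards. It equals 1 at $R$. At the horizon, $r_0=2m_0$, it tends to $(1-8\pi r_0^2\sigma)/2\kappa r_0\le M/m_0$. Hence $X>0$ outside the horizon, $m\ge m_0$, and
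$$\frac{m_0}{M}X\le N\le X<1. \tag{26}$$

For the second bound put $Z=w+(1+\Omega)X$. The quantity $4Z^2$ was used by Karageorgis and Stalker$^{[3]}$ to bound $m/r$; here we combine it with the lapse. The condition $p_1\ge0$ reads $2Xw\ge1-X^2$, so that $w>0$ and $Z\ge1/2X$. Together with the condition on $p_\theta$ and (6), it gives
$$\dot Z\le\tfrac12\Omega(1-X^2)-w^2\le-w(w-\Omega X). \tag{27}$$
Now $w=\nu Z+(1-\nu)(w-\Omega X)$ identically, so the right side is at most $-\nu Z(w-\Omega X)$. Since $w-\Omega X$ is the $\tau$-derivative of $\ln(N/r^\Omega)$, we obtain
$$\frac{d}{d\tau}\left(Z^{1/\nu}\,\frac{N}{r^\Omega}\right)\le0. \tag{28}$$

To use (28) we bound $Z$. Let $v=Z-1-\Omega-\sqrt{\Omega/2}$. Where $v>0$ we have $w\ge v+\sqrt{\Omega/2}$, and the first inequality in (27) gives $\dot v\le-v^2$. Starting from such a point and moving inwards, $v$ stays positive and $1/v$ decreases at least at unit rate in $\tau$. Because $d\tau\ge dr/r$, a point with $r\ge3m_0$ is separated from the horizon by a $\tau$-interval of length at least $\ln(3/2)$. Thus $v\le1/\ln(3/2)$ there.

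On $3m_0\le r\le R$ we therefore have $1/2X\le Z\le c'$, and so
$$c\le X<1,\qquad 0<\frac{d\ln N}{d\ln r}=\frac wX\le c'. \tag{29}$$
Integrating (28) from $r$ to $R$ gives $N\ge c(r/M)^\Omega$. With (26),
$$\frac rN\le c'M\,\min\left\{\frac r{m_0},\ \Big(\frac Mr\Big)^{\Omega-1}\right\}. \tag{30}$$

By (29), the metric $g$ in (24) may be replaced by the flat metric with the same $r$, at the cost of constant factors. Since $N$ increases with $r$ and $\phi$ vanishes at both ends, along each radius
$$\int N\phi^2dr\le\int\phi^2\,\partial_r(Nr)\,dr=-2\int Nr\,\phi\,\partial_r\phi\,dr.$$
The Cauchy–Schwarz inequality then gives $\int N\phi^2dr\le4\int Nr^2(\partial_r\phi)^2dr$.

Divide space into shells $\rho_j<r<2\rho_j$, with $\rho_j=2^j\cdot3m_0<R$, extending $\phi$ by zero beyond $R$. By (29), $N$ is comparable to $N_j=N(\rho_j)$ on shell $j$. With flat integrals,
$$Q\ge c\sum_jN_j\int_j\Big(|\nabla\phi|^2+\frac{\phi^2}{\rho_j^2}\Big),\qquad P\le c'\sum_j\frac1{N_j}\int_j\phi^2 .$$
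On the shell $1<r<2$, the operator $1-\Delta$ with Neumann conditions has at most $c'\mu^3$ eigenvalues not exceeding $\mu^2$. This holds for every $\mu>0$, by Weyl's law and because the lowest eigenvalue is 1. Neumann bracketing now yields
$$n(\omega)\le c'\sum_j(\omega\rho_j/N_j)^3.$$
By (30), the sum is bounded by two geometric series which meet where $r/m_0=(M/m_0)^{1-1/\Omega}$. Hence, for all $\omega>0$,
$$n(\omega)\le c'\,W\omega^3,\qquad W=M^3\Big(\frac A{A_0}\Big)^{\frac{3(\Omega-1)}{2\Omega}}. \tag{31}$$
In particular, there is no mode below the frequency $(c'W)^{-1/3}$.

The partners of section 4 attain this bound. For small $m_0$, the shell $r_*/4<r<r_*/2$ of their cavity has $X^2\ge1/3$ and $N=(m_0/M)X$. Restrict (24) to functions supported in that shell. Weyl's law and (21) give
$$n(\omega)\ge c\,(\omega Mr_*/m_0)^3-1\ge c\,W\omega^3-1. \tag{32}$$

These estimates determine $C(E)$. For every $\beta>0$,
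$$C(E)\le\beta E+\int_0^\infty\frac{\beta\,n(\omega)\,d\omega}{e^{\beta\omega}-1}\le\beta E+\frac{c'W}{\beta^3}.$$
Taking $\beta=(W/E)^{1/4}$ gives $C(E)\le c'W^{1/4}E^{3/4}$. Conversely, choose $\omega$ in (32) with $cW\omega^4=E$, and occupy each of the lowest $\lfloor cW\omega^3\rfloor-1$ modes at most once. All these states have energy at most $E$. So the upper bound is attained, up to a constant factor, when $WE^3$ is large.

This proves (III). *Under the dominant energy condition with $p_1\ge0$,*
$$n(\omega)\le c'(\omega M)^3\Big(\frac A{A_0}\Big)^{3/4},\qquad C(E)\le c'(ME)^{3/4}\Big(\frac A{A_0}\Big)^{3/16}, \tag{33}$$
*and for $R>25M/12$ neither power of $A/A_0$ can be lowered.*

It remains to allow radial tension. We use a nearly extremal throat, as in quasi-black holes$^{[5],[17]}$, formed from a de Sitter region with a Reissner–Nordström tail, as in regular black hole models$^{[18]}$. In units where $2m_0=1$, take
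$$p_1=-\sigma,\qquad 8\pi\sigma=q\,\min\{1,\,16/r^4\},\qquad r\ge1 .$$
Then $p_\theta=-\sigma$ for $r<2$ and $p_\theta=\sigma$ for $r>2$, so both (2) and the dominant energy condition hold. By (7), $N/X$ is constant, and
$$X^2=\frac{r-1-q\,h(r)}{r},\qquad h(r)=\int_1^r\min\{z^2,\,16/z^2\}\,dz. \tag{34}$$

The ratio $(r-1)/h(r)$ starts at 1, decreases on $(1,2]$ and tends to infinity. It thus has a minimum $q_c\in(0,1)$ at some $r_c\ge2$. For $0<q<q_c$ the only horizon is at $r=1$, where $dX^2/dr=1-q>1-q_c$. As $q\uparrow q_c$, $X^2$ develops a double zero at $r_c$, and the proper length of the interval $[r_c,r_c+1]$ diverges.

At a sufficiently large fixed radius, $(X,w)$ is close to $(1,0)$, uniformly in $q\le q_c$. From there a wall leads outwards to the point $(\frac12,\frac34)$ of $\Gamma$. Its slope parameter $k$ is close to $3/2$, so by (17) it obeys both energy conditions for a fixed large $K$. Outside the wall we take vacuum, which begins at $r=8m'/3$.

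This is a core in the sense of section 4. Its parameters $m'/m_0$ and $\theta$ extend to continuous positive functions of $q\in[0,q_c]$. For each sufficiently small *fixed* $m_0$, equation (20) therefore completes it to a partner for every $q<q_c$, with uniformly bounded stress tensor. By (7), $N\le X\le1$ everywhere.

Cut $[r_c,r_c+1]$ into any fixed number of intervals of equal proper length $\ell$. Each supports a radial function for which (24) is at most a constant times $\ell^{-2}$. Since $\ell\to\infty$, the min-max principle gives
$$n(\omega)\to\infty,\qquad C(E)\to\infty\qquad(q\uparrow q_c) \tag{35}$$
for all $\omega,E>0$, at fixed $M$, $R$ and $A_0$. Taking $\Omega\le2$ proves (IV).

The two terms of (1) thus require different things. The area term needs no achronon and follows from regular matter beyond $R_\Omega$. An unbounded number of soft modes requires, for spherical matter obeying the dominant energy condition, either radial tension or a germ of vanishing area. A classical germ has $A_0\gtrsim1$. Without tension, (33) then gives
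$$C(E)\le c'A^{15/16}\qquad\text{for all }E\le M, \tag{36}$$
which is negligible against $A/4$ for large black holes, even when the soft modes are allowed the whole mass.

These statements concern static classical backgrounds and a free field on each of them. The obstructions (14) and (15) cover every classical field theory obeying (2), but not quantum stress tensors which violate it. The examples are specified by their stress tensors, as in [1]; we have not derived them from a fundamental Lagrangian or shown them to be stable. Nor have we computed the quantum backreaction, so we do not claim to exclude remnants. Under the dominant energy condition, however, an argument for them cannot use tunneling to a static achronon. If it uses the soft modes of a spherical partner instead, it must rely on radial tension or on a germ far below the Planck size.
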